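\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Con}{Con}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathfrak{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title{Class Number Indivisibility in Function Fields\\ by Counting Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daub, Lang, Merling, Pacelli, Pitiwan, and Rosen proved that, for an odd prime $\ell$ and an integer $m>1$, infinitely many extensions of $\F_q(T)$ of degree $m$ have class number indivisible by $\ell$. They assume that $q\equiv-1\pmod\ell$, that $q$ is large, and that $q$ satisfies a congruence depending on $m$. We give a short proof which needs no class field theory and no estimates for points on curves. The fields are defined by one equation, and the indivisibility comes from counting effective divisors modulo $\ell$. The only hypothesis that remains is $q\equiv\pm1\pmod\ell$.
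\end{abstract}

\section{Introduction}

Explicit families of global fields whose class numbers avoid a given prime are scarce. In 1999, Ichimura \cite{Ich} gave such a family of quadratic function fields for the prime $3$. Ten years later, Pacelli and Rosen \cite{PR} treated the same prime in degrees $m$ with $3\nmid m$. Daub, Lang, Merling, Pacelli, Pitiwan, and Rosen \cite[Theorem 1.1]{D} then reached every odd prime $\ell$ and every degree $m>1$. Write $m=\ell^tm_1$ with $\ell\nmid m_1$, and let $m_0$ be the product of the primes dividing $m_1$. Their theorem says that if $q$ is sufficiently large, $q\equiv1\pmod{m_0}$, and $q\equiv-1\pmod\ell$, then infinitely many fields $K$ of degree $m$ over $\F_q(T)$ satisfy $\ell\nmid h_K$. Here $h_K$ is the number of divisor classes of $K$ of degree zero.

The proof in \cite{D} has three parts. Point counts on the curves $y^2+d=x^k$, with a sieve, produce an irreducible binomial of a special shape. A lemma of Iwasawa type, proved with Hilbert class fields, then carries indivisibility up a tower built from Rikuna's cyclic polynomials. Finally, idelic class field theory supplies the factor $\ell^t$ of the degree.

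More recently, Li, Love, and Stubley \cite[Theorem 1.1]{LLS} determined the $\ell$-torsion in the class group of $y^\ell=f(z)$, for $\ell$ odd, $q\equiv\pm1\pmod\ell$, and $f$ irreducible of degree prime to $\ell$. It is non-trivial exactly when $q\equiv-1\pmod\ell$ and $\deg f$ is even. This gives another route to the degrees $m$ divisible by $\ell$. It also shows that the obvious candidates $y^{\ell^n}=f(z)$ with $\deg f=m$ can fail in the setting of \cite{D}, already for $m=2$.

In this paper we replace all three parts of the original proof. We write down a field $K=\F_q(x,z)$ which, after an extension of constants, is a Kummer extension of $\ell$-power degree with just two ramified primes. The class number divides the number of effective divisors of any large degree. Modulo $\ell$, only the Galois-invariant divisors contribute to that number, and they are easy to list. We view $K$ over $\F_q(x)$ when $\ell\nmid m$, and over a subfield of $\F_q(z)$ when $\ell\mid m$.

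An extension of $\F_q(T)$ is called \emph{geometric} if its constant field is $\F_q$. We prove the following.

\begin{thm}\label{t:main}
Let $\ell$ be a prime, $m>1$ an integer, and $q$ a prime power with $q\equiv\pm1\pmod\ell$. Then $\F_q(T)$ has infinitely many pairwise non-isomorphic, separable, geometric extensions $K$ of degree $m$ with $\ell\nmid h_K$.
\end{thm}

\begin{cor}\label{c:cyclic}
In Theorem \ref{t:main}, write $m=\ell^tm_1$ with $\ell\nmid m_1$. If $m_1\mid q-1$ and $\ell^t\mid q+1$, then the extensions $K/\F_q(T)$ can be taken to be cyclic.
\end{cor}

\begin{cor}\label{c:anyq}
Let $\ell$ be a prime, $q$ any prime power with $\ell\nmid q$, and $r$ the order of $q^2$ modulo $\ell$. The conclusion of Theorem \ref{t:main} holds for every $m$ having a prime factor that does not divide $r$.
\end{cor}

Theorem \ref{t:main} contains the main theorem of \cite{D}, and the cases $t\le1$ of Corollary \ref{c:cyclic} contain Corollaries 1.2 and 1.3 of that paper. Section 2 recalls three textbook facts, and Section 3 carries out the count. The theorem is proved in Section 4 and the corollaries in Section 5.

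Our equation grows out of the construction in \cite{D}. Let $\zeta$ be a primitive $\ell$-th root of unity. The rational function iterated there is a R\'edei function \cite{Red}: in the coordinate $y=(x-\zeta)/(x-\zeta^{-1})$ it is just $y\mapsto y^\ell$. Hence the top field $M_n$ of the tower in \cite{D} is defined by
\[
\left(\frac{x-\zeta}{x-\zeta^{-1}}\right)^{\ell^n}
=\frac{z^m-(\gamma+\ell\zeta)}{z^m-(\gamma+\ell\zeta^{-1})},
\]
where $\gamma\in\F_q$ must make the numerator irreducible over $\F_{q^2}$. We keep this form, but allow as numerator any monic irreducible polynomial over $\F_{q^2}$ that is not defined over $\F_q$. No search for $\gamma$ is then needed, and the extra hypotheses on $q$ disappear.

\section{Preliminaries}

We write $g_K$ for the genus of a function field $K$. The first fact is immediate from the Riemann--Roch theorem; see \cite[Lemma 5.1.4]{St}.

\begin{lemma}\label{l:RR}
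Let $L$ be a function field with constant field $\F_Q$, and let $n\ge0$ satisfy $n>2g_L-2$. Each divisor class of degree $n$ contains exactly $(Q^{n+1-g_L}-1)/(Q-1)$ effective divisors. In particular, $h_L$ divides the number of effective divisors of degree $n$, and for $L=\F_Q(z)$ that number is $1+Q+\dots+Q^n$.
\end{lemma}

The second describes Kummer extensions; see \cite[Proposition 3.7.3 and Corollary 3.7.4]{St}.

\begin{lemma}\label{l:kummer}
Let $N>1$ divide $Q-1$, and let $f_1,f_2\in\F_Q[z]$ be distinct monic irreducible polynomials of the same degree $d$. Let $L=\F_Q(z,y)$, where $y^N=f_1/f_2$. Then $L/\F_Q(z)$ is geometric and cyclic of degree $N$. It is totally ramified at $f_1$ and $f_2$ and unramified at all other primes, including infinity. By Riemann--Hurwitz, $g_L=(N-1)(d-1)$.
\end{lemma}

The third concerns extension of constants; see \cite[Proposition 3.6.1 and Theorem 3.6.3]{St}.

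\begin{lemma}\label{l:const}
Let $K$ be a function field with constant field $\F_q$, let $Q$ be a power of $q$, and let $L=K\F_Q$. Then $g_K=g_L$, and $[K:\F_q(w)]=[L:\F_Q(w)]$ for every non-constant $w\in K$. The natural map from the divisor class group of $K$ to that of $L$ is injective and preserves degrees, so $h_K\mid h_L$.
\end{lemma}

\section{Counting Divisors and Class Number Indivisibility}

The next statement is of the kind supplied by classical genus theory (compare \cite{Ro}), and we claim no novelty for it. We prove it directly, by the familiar device of counting the fixed points of an $\ell$-group.

\begin{prop}\label{p:count}
In the situation of Lemma \ref{l:kummer}, suppose that $N$ is a power of a prime $\ell$ and that $\ell\nmid d$. Then $\ell\nmid h_L$.
\end{prop}

\begin{proof}
Let $S$ be the set of effective divisors of $L$ of degree $2Nd$. Since $2Nd>2g_L-2$, Lemma \ref{l:RR} gives $h_L\mid\#S$. The $\ell$-group $G=\Gal(L/\F_Q(z))$ acts on $S$, so $\#S\equiv\#S^G\pmod\ell$. It therefore suffices to show that $\ell\nmid\#S^G$.

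Let $\PP_1,\PP_2$ be the primes of $L$ above $f_1,f_2$. Both have degree $d$. Write $\Con$ for the extension of divisors from $\F_Q(z)$ to $L$. It multiplies degrees by $N$, sends the prime $f_i$ to $N\PP_i$, and sends any other prime to the sum of the primes above it, which form one $G$-orbit. Thus the $G$-invariant effective divisors are, without repetition,
\[
a\PP_1+b\PP_2+\Con(E),\qquad 0\le a,b<N,
\]
with $E$ an effective divisor of $\F_Q(z)$. Such a divisor lies in $S$ exactly when
\[
(a+b)d+N\deg E=2Nd.
\]
As $d$ is prime to $N$, this forces $N\mid a+b$. So either $a=b=0$ and $\deg E=2d$, or $(a,b)$ is one of the $N-1$ pairs with sum $N$ and $\deg E=d$. Since $Q\equiv1$ and $N\equiv0\pmod\ell$,
\[
\#S^G=\sum_{i=0}^{2d}Q^i+(N-1)\sum_{i=0}^{d}Q^i\equiv(2d+1)-(d+1)=d\not\equiv0\pmod\ell.\qedhere
\]
\end{proof}

\section{Proofs of Main Results}

Assume that $q\equiv\pm1\pmod\ell$. Let $N>1$ be a power of $\ell$, and let $d\ge1$ be prime to $\ell$. A bar will denote the conjugation of $\F_{q^2}$ over $\F_q$, applied to polynomials coefficient by coefficient.

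Choose $\alpha\in\F_{q^2}\setminus\F_q$. Choose $\theta$ of degree $2d$ over $\F_q$, and let $f$ be its minimal polynomial over $\F_{q^2}$. Then $f$ and $\bar f$ are monic and irreducible of degree $d$ over $\F_{q^2}$. They are distinct, because $\theta$ satisfies no equation of degree $d$ over $\F_q$. The polynomial
\begin{equation}\label{e:Phi}
\Phi(X,Z)=\frac{(X-\alpha)^N\bar f(Z)-(X-\bar\alpha)^Nf(Z)}{\alpha-\bar\alpha}
\end{equation}
is fixed by conjugation, so it lies in $\F_q[X,Z]$. It has degree $N$ in $X$, since $f\ne\bar f$. Let $z$ be transcendental over $\F_q$, let $x$ be a root of $\Phi(X,z)$, and put
\[
K_{N,d}=\F_q(x,z).
\]

\begin{prop}\label{p:field}
The field $K=K_{N,d}$ has constant field $\F_q$, genus $(N-1)(d-1)$, and class number prime to $\ell$. It is separable of degree $N$ over $\F_q(z)$, and separable of degree $d$ over $\F_q(x)$.
\end{prop}

\begin{proof}
Put $Q=q^{2N}$ and $L=K\F_Q$. The classes congruent to $1$ modulo $\ell$ form a subgroup of $(\Z/N\Z)^\times$ of order $N/\ell$. It contains $q^2$, so $N\mid Q-1$. Also $[\F_Q:\F_{q^2}]$ is prime to $d$, so $f$ and $\bar f$ stay irreducible over $\F_Q$. We have $x\ne\bar\alpha$, since $\Phi(\bar\alpha,z)\ne0$, and the equation $\Phi(x,z)=0$ reads
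\begin{equation}\label{e:kummer}
y^N=u,\qquad\text{where}\quad y=\frac{x-\alpha}{x-\bar\alpha},\quad u=\frac{f(z)}{\bar f(z)}.
\end{equation}
As $\F_Q(x)=\F_Q(y)$, we get $L=\F_Q(z,y)$. Hence Lemma \ref{l:kummer} and Proposition \ref{p:count} apply to $L$.

The constant field $k$ of $K$ lies in that of $L$, which is $\F_Q$. Therefore
\[
N=[L:\F_Q(z)]\le[K:k(z)]\le[K:\F_q(z)]\le N.
\]
So $k=\F_q$ and $[K:\F_q(z)]=N$. This extension is separable because $N$ is prime to $q$. Lemma \ref{l:const} now gives $g_K=(N-1)(d-1)$ and $h_K\mid h_L$, whence $\ell\nmid h_K$.

Finally, $u$ is a rational function of degree $d$ with a simple zero, so $\F_Q(z)/\F_Q(u)$ is separable of degree $d$. Thus $L/\F_Q(u)$ is separable of degree $Nd$. The intermediate field $\F_Q(x)=\F_Q(y)$ has degree $N$ over $\F_Q(u)=\F_Q(y^N)$, so $L/\F_Q(x)$ is separable of degree $d$. By Lemma \ref{l:const}, $K/\F_q(x)$ has degree $d$, and it is separable because $L/\F_q(x)$ is.
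\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\ell\nmid m$, take the fields $K_{N,m}$ for $N=\ell,\ell^2,\ell^3,\dots$, with $T=x$.

Otherwise write $m=\ell^tm_1$ with $t\ge1$ and $\ell\nmid m_1$. Take the fields $K_{\ell^t,d}$ for all $d$ prime to $\ell$, with $T=z^{m_1-1}(z-1)$. This polynomial has a simple zero, so $\F_q(z)/\F_q(T)$ is separable of degree $m_1$.

In both cases, Proposition \ref{p:field} shows that the fields are separable, geometric extensions of $\F_q(T)$ of degree $m$, with class number prime to $\ell$. Their genera are $(N-1)(m-1)$ in the first case and $(\ell^t-1)(d-1)$ in the second. These are distinct within each family, so the fields are pairwise non-isomorphic.
\end{proof}

\section{Corollaries}

Both corollaries come from varying the choices made in Section 4.

\begin{proof}[Proof of Corollary \ref{c:cyclic}]
Let $s\ge1$ be prime to $\ell$, and put $d=m_1s$. Let $\beta$ generate the group $\F_{q^{2s}}^\times$, and let $\theta^{m_1}=\beta$. Since $m_1\mid q-1$, the class of $\beta$ modulo $m_1$-th powers has order $m_1$. By Kummer theory, $\theta$ has degree $m_1$ over $\F_{q^{2s}}=\F_q(\beta)$, and hence degree $2d$ over $\F_q$. We use this $\theta$ to define $K=K_{N,d}$. Then $f(Z)=f_0(Z^{m_1})$, where $f_0$ is the minimal polynomial of $\beta$ over $\F_{q^2}$.

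Suppose first that $t=0$. Take $s=1$ and $T=x$. By (\ref{e:Phi}), $\Phi=A(X)Z^m+B(X)$ with $A,B\in\F_q[X]$ and $A\neq0$, so $z^m\in\F_q(T)$. Since $m\mid q-1$, the degree $m$ extension $K=\F_q(T)(z)$ is cyclic. Letting $N$ vary gives infinitely many genera.

Now suppose that $t\ge1$. Take $N=\ell^t$ and $T=z^{m_1}$, so that $[K:\F_q(T)]=m$. Choose $\eta\in\F_q^\times$ of order $m_1$ and $\zeta\in\F_{q^2}^\times$ of order $N$. Since $N\mid q+1$, we have $\bar\zeta=\zeta^{-1}$. The field $K'=K\F_{q^2}=\F_{q^2}(z,y)$ is defined by the irreducible equation (\ref{e:kummer}), in which $u$ depends only on $z^{m_1}$. So $K'$ has an $\F_{q^2}$-automorphism
\[
\sigma:\ y\mapsto\zeta y,\quad z\mapsto\eta z,
\]
which has order $m$ and fixes $T$. The generator $\tau$ of $\Gal(K'/K)$ conjugates constants, fixes $z$, and sends $y$ to $1/y$. Both $\sigma\tau$ and $\tau\sigma$ conjugate constants and send $(y,z)$ to $(\zeta^{-1}y^{-1},\eta z)$, so they are equal. Hence $\sigma$ preserves $K$. Its restriction to $K$ still has order $m$, because $K'=K\F_{q^2}$. Thus $K/\F_q(T)$ is cyclic, and letting $s$ vary gives infinitely many genera.
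\end{proof}

\begin{proof}[Proof of Corollary \ref{c:anyq}]
In Proposition \ref{p:field}, the congruence on $q$ served only to find an extension $\F_Q/\F_{q^2}$ of degree prime to $d$ with $N\mid Q-1$. If $d$ is prime to $r\ell$, then $Q=q^{2rN}$ has both properties. So the proposition holds for all such $d$.

Let $p$ be a prime with $p\mid m$ and $p\nmid r$. If $p\ne\ell$, take $d=p$ and $w=x$, and let $N$ vary. If $p=\ell$, take $N=\ell$ and $w=z$, and let $d$ vary over the positive integers prime to $r\ell$. Either way we obtain separable, geometric extensions of $\F_q(w)$ of degree $p$, with distinct genera and with class numbers prime to $\ell$. They are separable of degree $m$ over $\F_q(T)$, where $T=w^{(m/p)-1}(w-1)$.
\end{proof}

\end{document}
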